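# How many generations does a genetic algorithm need to train a deep neural network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the elitist $(1+M)$ genetic algorithm, mutating every weight, trains a sufficiently wide deep network with smooth activations in a number of generations that is independent of the width and logarithmic in the inverse error. This holds even though the loss is nonconvex and the absolute eigenvalues of its Hessian have a sum that diverges with the width. The dependence on the error and on the size of the targets is optimal. We also determine what one generation does at finite mutation size, in any dimension. On a convex loss the fittest of many offspring takes a noisy proximal step. On a quadratic loss with Hessian $H$ this is a damped Newton step, whose damping $\mu$ at the best mutation scale obeys $\ln\det(1+H/\mu)\simeq2\ln M$. Normalized gradient descent and the effective-rank slowdown arise as limiting cases.

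*Introduction —* Mutation and selection can train neural networks with millions of parameters [1], although classical theory predicts a cost proportional to the number of parameters $N$ [2]. Whitelam recently proposed an explanation [3]. For small mutations the elitist $(1+M)$ genetic algorithm (GA) behaves as noisy normalized gradient descent (GD), and for $M=1$ it is slower than GD by the effective rank $\operatorname{tr}H/\lambda_{\max}$ of the Hessian. As that paper stresses, the second statement assumes a fixed positive-definite Hessian, and is only a scaling argument for neural networks.

Existing theorems do not close this gap. Morinaga and co-workers proved a convergence rate of at least order $\lambda_{\min}/\operatorname{tr}H$ for $M=1$, on convex quadratics with small $\operatorname{tr}H^2/(\operatorname{tr}H)^2$ [4]. The recent bounds of He allow nonconvex losses but are proportional to $N$ [5]. For methods that estimate gradients from loss differences, $N$ can be replaced by a measure of total curvature [6]. The most general such result, due to Akiyama, uses the trace norm of the Hessian, the sum of its absolute eigenvalues [7]. For a network of width $m$, however, this sum grows at least as $\sqrt m$ (see Supplemental Material).

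Here we go beyond the limit of small mutations and the assumption of a fixed Hessian. First, we describe one generation at arbitrary mutation size, with errors independent of $N$ (Theorems 1 and 2). The effective rank gives way to a log-determinant, which shows that a population removes the cost of roughly the $\ln M$ stiffest directions. Second, we prove that the GA trains deep nonlinear networks in a number of generations independent of $N$, for every $M\ge1$ (Theorem 3), and we give a lower bound (Theorem 4). To our knowledge this is the first width-independent training guarantee for mutation and selection applied to all the weights of a deep network. Proofs are in the Supplemental Material.

*Setup —* Let $x\in\mathbb R^N$ be a genome with loss $U(x)$. In generation $t$ the parent $x_t$ has offspring $x_t+\sigma_tz_{t,i}$, $i=1,\dots,M$, where the $z_{t,i}$ are independent standard Gaussian vectors. The fittest offspring becomes the next parent unless its loss exceeds $U(x_t)$. The *gain* of a mutation $\epsilon=\sigma z$ is $\Delta=U(x)-U(x+\epsilon)$, and $\epsilon^\star$ is the mutation of the fittest offspring. We write

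$$\ell=1+\ln M.$$

A scalar added to a matrix stands for that multiple of the identity.

For a quadratic loss with gradient $g\neq0$ at $x$ and Hessian $H\succeq0$, define

$$D(\mu)=g^{\sf T}(H+\mu)^{-1}g,\qquad B(\mu)=\ln\det(1+H/\mu). \tag{1}$$

The damped Newton step $\epsilon=-(H+\mu)^{-1}g$ maximizes $\Delta-\mu|\epsilon|^2/2$, and the maximum is $D(\mu)/2$.

*At finite mutation size the GA takes proximal steps —* For $\mu>0$ consider the probability measure

$$\nu({\rm d}\epsilon)\propto\exp\left[-\frac{U(x+\epsilon)+\mu|\epsilon|^2/2}{\sigma^2\mu}\right]{\rm d}\epsilon . \tag{2}$$

Its mode is the proximal step, the minimizer of $U(x+\epsilon)+\mu|\epsilon|^2/2$. Integration by parts gives $\langle\epsilon\rangle_\nu=-\mu^{-1}\langle\nabla U(x+\epsilon)\rangle_\nu$, a gradient step in which the gradient is evaluated at the destination.

**Theorem 1.** *Let $U$ be convex, with a set of minimizers of zero volume. Let $\sigma>0$ and $\ln M\ge12$, and define $I$ by $I+4\sqrt I=\ln M$. There is a unique $\mu$ for which $\nu$ has relative entropy $I$ with respect to the mutation distribution. For this $\mu$ and every measurable set $A$,*

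$$\mathbb P(\epsilon^\star\in A)\le {\rm e}^{7\sqrt I}\,\nu(A)+{\rm e}^{-\sqrt I}. \tag{3}$$

*For each unit vector $e$, with probability at least $1-4{\rm e}^{-\sqrt I}$,*

$$|e\cdot(\epsilon^\star-\langle\epsilon\rangle_\nu)|\le4\sigma I^{1/4},\qquad |U(x+\epsilon^\star)-\langle U\rangle_\nu|\le5\sigma^2\mu\sqrt I . \tag{4}$$

For a quadratic loss, $\nu$ is Gaussian with mean $-(H+\mu)^{-1}g$ and covariance $\sigma^2\mu(H+\mu)^{-1}$. The damping solves

$$\frac{|(H+\mu)^{-1}g|^2}{\sigma^2}+B(\mu)-\operatorname{tr}\,[H(H+\mu)^{-1}]=2I. \tag{5}$$

As $\sigma\to0$ we have $\mu\to\infty$, and the mean step becomes $-\sigma\sqrt{2I}\,g/|g|$. This is the large-$M$ drift of Ref. [3]. At larger $\sigma$ the step turns toward the Newton direction.

It is known that weighting a Gaussian population exponentially by fitness yields regularized Newton and proximal steps [8]. It is also known that the covariance of the fittest offspring becomes proportional to $H^{-1}$ as $M\to\infty$ at fixed $N$ [9]. Matching $\ln M$ to a relative entropy is an idea from the random-energy model and from importance sampling [10]. Theorem 1 applies that idea to best-of-$M$ selection, with errors uniform in the loss, the mutation scale and the dimension.

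*What a population buys —* On a quadratic loss we can optimize over $\sigma$.

**Theorem 2.** *For every $H\succeq0$, $g\ne0$ and $\mu>0$, the gain of a single mutation satisfies*

$$\frac{{\rm e}^{-8-\sqrt{12B(\mu)}}}{2\sqrt{\det(1+H/\mu)}}\;\le\;\sup_{\sigma>0}\,\mathbb P\left(\Delta\ge\frac{D(\mu)}2\right)\;\le\;\frac1{\sqrt{\det(1+H/\mu)}}. \tag{6}$$

Thus about $\sqrt{\det(1+H/\mu)}$ offspring are necessary and sufficient to gain $D(\mu)/2$. More precisely, for $H\ne0$ and large $M$, the median gain per generation at the best mutation scale is

$$R_{\rm GA}=\tfrac12\,g^{\sf T}(H+\mu_M)^{-1}g,\qquad \ln\det(1+H/\mu_M)=2\ln M+O(\sqrt{\ln M}), \tag{7}$$

with a universal constant in the error term. Lemma 1 of the Supplemental Material gives a corresponding lower bound, up to constants, for every $M\ge1$.

If the effective rank is much larger than $\ln M$, then $\mu_M\simeq\operatorname{tr}H/(2\ln M)$ and $R_{\rm GA}\simeq|g|^2\ln M/\operatorname{tr}H$. This is the trace law of Ref. [3], with the logarithmic population factor familiar from the sphere [2].

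The behavior is different for a concentrated spectrum. Take $\lambda_k=k^{-\alpha}$ with $\alpha>1$, and $N\gg\ln M\gg1$. Since $\int_0^\infty\ln(1+u^{-\alpha})\,{\rm d}u=\pi/\sin(\pi/\alpha)$, Eq. (7) gives

$$\mu_M\simeq\left[\frac{\pi}{2\sin(\pi/\alpha)\,\ln M}\right]^{\alpha}. \tag{8}$$

When the gradient lies along directions of curvature below $\mu_M$, the gain therefore grows as $(\ln M)^\alpha$. In the small-mutation limit it grows only as $\sqrt{\ln M}$.

*Training a deep network —* Consider a network with $L$ hidden layers of width $m$. On an input $s_a$ it computes

$$\psi_a^0=s_a,\qquad h_a^k=W^k\psi_a^{k-1},\qquad\psi_a^k=\varphi(h_a^k)/\sqrt m,\qquad f_a=h_a^{L+1}\in\mathbb R. \tag{9}$$

The genome $x=(W^1,\dots,W^{L+1})$ initially has independent standard Gaussian entries. The activation $\varphi$ is not affine and has three bounded continuous derivatives, as do tanh, softplus and GELU. The inputs $s_1,\dots,s_n$ are unit vectors, no two of them parallel. Given targets $y\in\mathbb R^n$, the residual is $r=f-y$ and the loss is $U=|r|^2/2$.

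Let $J=\partial f/\partial x$. As $m\to\infty$, the initial value of $JJ^{\sf T}$ tends to a positive-definite $n\times n$ matrix $K$, the neural tangent kernel [11,12]. Set $\lambda=\min\{1,\lambda_{\min}(K)\}$.

**Theorem 3.** *There are constants $C_0$ and $C$, depending only on $L$ and $\varphi$, for which the following holds. Let $M\ge1$, $\rho=|y|+C_0\sqrt n$ and $0<\delta\le\rho/2$. Choose $\mu\ge\lambda$ with $\ln\det(1+2K/\mu)\le\ell$. Suppose that the number of generations $T$ and the width $m$ satisfy*

$$T\ge C\left[\frac{n\rho^2}{\lambda^2\ell}+\frac\mu\lambda\ln\frac\rho\delta\right],\qquad m\ge C\,\frac{n^2\ell\,(T+\ell)}{\lambda^2}. \tag{10}$$

*Start from the mutation scale $\sigma_0$, and halve the scale after each generation in which $\sigma_t>\kappa|r_t|$, where*

$$\sigma_0=\frac{2000\,\rho}{T\sqrt{\lambda\ell}},\qquad\kappa=\frac{\sqrt\lambda}{24\mu\sqrt\ell}. \tag{11}$$

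*Then $|r_T|\le\delta$ with probability at least $0.99$.*

Neither $T$ nor the rule (11) involves the width. If also $T\ge C\mu\rho/(\lambda\delta)$, then $\sigma_0\le\kappa\delta$ and no halving occurs before the target is reached. The theorem then applies to the constant-$\sigma$ algorithm of Ref. [3].

Proofs of convergence for GD use the fact that each weight barely moves in a wide network [11–13]. That fact fails here, because one accepted mutation moves the genome a distance of about $\sigma\sqrt N$. We use instead the small number of choices available to selection. In $T$ generations there are at most ${\rm e}^{2\ell T}$ possible lineages, and each of them, considered alone, is a Gaussian random walk. Any property that fails for a Gaussian genome with probability well below ${\rm e}^{-2\ell T}$ therefore holds throughout the run.

Two such properties suffice. At every parent $JJ^{\sf T}$ is close to $K$, and for every offspring

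$$|f(x_t+\sigma_tz)-f(x_t)-\sigma_tJz|\le C\sigma_t^2\sqrt{n\ell T}. \tag{12}$$

The GA thus sees a convex quadratic with Hessian $J^{\sf T}J$, up to an error independent of $N$.

*Slowdown relative to gradient descent —* For a wide network, GD with learning rate $1/\lambda_{\max}(K)$ contracts the slowest mode at rate $\lambda_{\min}(K)/\lambda_{\max}(K)$ per step [13]. Comparing with the coefficient of $\ln(1/\delta)$ in (10), the slowdown of the GA is $\mathcal S\le C\mu/\lambda_{\max}(K)$. The choice $\mu=\max\{\lambda,2\operatorname{tr}K/\ell\}$ is always allowed, so

$$\mathcal S\le C\max\left\{\frac{\operatorname{tr}K}{(1+\ln M)\,\lambda_{\max}(K)},\ \frac{\lambda}{\lambda_{\max}(K)}\right\}. \tag{13}$$

For $M=1$ this proves the upper bound suggested in Ref. [3], with the tangent kernel in place of the Hessian. The slowdown is at most of order $n$, however many parameters the network has.

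Counting lineages also gives a lower bound. Call a mutation schedule *admissible* if $\sigma_0$ is fixed and each ratio $\sigma_{t+1}/\sigma_t$ is chosen, using any past information, from three prescribed values. Examples are a constant scale, the one-fifth success rule [2], and our halving rule. Let $v_t$ be $1$ plus the sum of $\sigma_s^2$ over the generations $s<t$ in which an offspring was accepted.

**Theorem 4.** *There are constants $c',C'>0$, depending only on $L$, $\varphi$ and the inputs, such that for every admissible schedule and every $0<\delta\le1+|y|/2$,*

$$\mathbb P(|r_T|\le\delta,\ v_T\le2)\le C'{\rm e}^{2\ell T}\left(\delta^n{\rm e}^{-c'|y|^2}+{\rm e}^{-c'm}\right). \tag{14}$$

The condition $v_T\le2$ excludes runs that inflate the scale of the weights, and it holds in Theorem 3. Under this condition, success with constant probability requires

$$2\ell T\ge\min\{c'|y|^2+n\ln(1/\delta),\ c'm\}-O(1). \tag{15}$$

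For fixed inputs, fixed $M$ and $\delta\le1$, the optimal number of generations is therefore $\Theta(|y|^2+\ln(1/\delta))$, whenever this quantity lies between a large constant and a small multiple of $m$. If $K$ has bounded condition number and $\ell\le n$, the coefficient of $\ln(1/\delta)$ is of order $n/\ell$ in both (10) and (15).

The lower bound also shows when size matters. In the mean-field scaling the output is $f/\sqrt m$ [14], so a small fixed target corresponds to $|y|\propto\sqrt m$. Reaching a fixed relative error of at most $1/2$ then takes $\Theta(m)$ generations.

*Conclusions —* We have shown that mutation and selection train wide deep networks at a cost in generations set by the data and the tangent kernel. We have also shown that on a quadratic loss a large population gains as much per generation as a damped Newton step, with the damping fixed by a determinant.

Kernel descriptions have been given for zeroth-order methods that estimate gradients [15], and random-walk motion of the weights has been observed for evolution strategies [16]. Counting possible histories is an established source of lower bounds for evolutionary algorithms [17], and of guarantees in adaptive data analysis [18]. Here the same count proves convergence, by showing that the GA does not reach atypical regions of the loss.

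Our results concern the training loss of wide networks with smooth activations. They do not cover ReLU networks or test error, and the mutation schedule is tuned to the problem. We have not optimized the constants, nor shown that the factor $\mu/\lambda$ in (10) is necessary over a whole run when $K$ is badly conditioned.

# Supplemental Material

We write $\gamma$ for the standard Gaussian measure and $\Phi$ for the normal distribution function. We regard $\nu$ as a distribution of $z=\epsilon/\sigma$, and set $\beta=1/(\sigma^2\mu)$. Then

$$Y\equiv\ln\frac{{\rm d}\nu}{{\rm d}\gamma}=-\beta\,U(x+\sigma z)+\text{const}.$$

**Proof of Theorem 1.** We use three known facts.

- (a) For nonempty convex sets $A,A'$ and $\theta\in[0,1]$, Ehrhard's inequality [19] states that $\Phi^{-1}(\gamma(\theta A+(1-\theta)A'))\ge\theta\,\Phi^{-1}(\gamma(A))+(1-\theta)\,\Phi^{-1}(\gamma(A'))$.
- (b) If $\xi$ has a log-concave density $p$ on $\mathbb R$, then $\operatorname{Var}\ln p(\xi)\le1$ [20].
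- (c) If ${\rm d}\nu/{\rm d}\gamma$ is log-concave, then $\operatorname{Var}_\nu F\le\langle|\nabla F|^2\rangle_\nu$. For 1-Lipschitz $F$, also $\nu(|F-\langle F\rangle_\nu|\ge u)\le2{\rm e}^{-u^2/2}$ [21].

The relative entropy $\langle Y\rangle_\nu$ vanishes as $\beta\to0$ and has derivative $\beta\operatorname{Var}_\nu U>0$. It diverges as $\beta\to\infty$, because $\nu$ then concentrates on sublevel sets of arbitrarily small Gaussian measure. Hence $\mu$ exists and is unique. The condition $\ln M\ge12$ means that $I\ge4$.

We first show that $\operatorname{Var}_\nu Y\le4I$. Applied to sublevel sets, (a) shows that $u\mapsto\Phi^{-1}(\gamma(U\le u))$ is concave. Its inverse $V$ is convex, and $U(x+\sigma z)$ has the same law under $\gamma$ as $V(\xi)$, where $\xi$ is a standard normal variable. The law of $Y$ under $\nu$ depends only on $\beta$ and the law of $U$ under $\gamma$. We may therefore compute it in one dimension, with $\nu$ having the density $p(\xi)\propto{\rm e}^{-\beta V(\xi)-\xi^2/2}$.

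In this setting $Y=\ln p+\xi^2/2+\text{const}$. The Gibbs variational inequality gives $I\ge u\langle\xi\rangle_\nu-u^2/2$ for all $u$, so $\langle\xi\rangle_\nu^2\le2I$. Using (c) twice,

$$\operatorname{Var}_\nu(\xi^2/2)\le\langle\xi^2\rangle_\nu\le1+2I.$$

With (b), the standard deviation of $Y$ is at most $1+\sqrt{1+2I}\le2\sqrt I$, as claimed.

Return now to $\mathbb R^N$. Chebyshev's inequality gives $\nu(|Y-I|\le3\sqrt I)\ge1/2$, so

$$\gamma(Y\ge I-3\sqrt I)\ge\tfrac12{\rm e}^{-I-3\sqrt I}=\frac{{\rm e}^{\sqrt I}}{2M}.$$

The fittest offspring has the largest value of $Y$, which we call $Y^\star$. It follows that

$$\mathbb P(Y^\star<I-3\sqrt I)\le\exp(-{\rm e}^{\sqrt I}/2)\le{\rm e}^{-\sqrt I}. \tag{S1}$$

For any set $A$ and any $u$, a union bound over the offspring gives

$$\mathbb P(z^\star\in A,\ Y^\star\ge u)\le M{\rm e}^{-u}\nu(A). \tag{S2}$$

Taking $u=I-3\sqrt I$ and adding (S1) proves (3).

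With the same $u$, let $A$ be the set on which $|e\cdot(z-\langle z\rangle_\nu)|>4I^{1/4}$. By (c), the right-hand side of (S2) is at most $2{\rm e}^{-\sqrt I}$. With $A=\mathbb R^N$, (S2) gives $\mathbb P(Y^\star\ge I+5\sqrt I)\le{\rm e}^{-\sqrt I}$. Since $Y-I=-\beta(U-\langle U\rangle_\nu)$, these two bounds and (S1) prove (4). ∎

**Proof of Theorem 2.** Set

$$P=H(H+\mu)^{-1},\qquad d=\operatorname{tr}P,\qquad w=-(H+\mu)^{-1}g/\sigma.$$

Then $0\preceq P\preceq1$ and $d\le-\operatorname{tr}\ln(1-P)=B$. Completing the square shows that $\nu=\mathcal N(w,1-P)$, and that $Y=X+B/2$ with $X=\beta(\Delta-D/2)$. Hence

$$\gamma(\Delta\ge D/2)={\rm e}^{-B/2}\,\langle{\rm e}^{-X}\mathbf 1_{X\ge0}\rangle_\nu. \tag{S3}$$

This gives the upper bound for every $\sigma$.

Under $\nu$, write $z=w+(1-P)^{1/2}\zeta$ with $\zeta$ standard Gaussian. The ratio of the two Gaussian densities gives

$$X=\tfrac12|z|^2-\tfrac12|\zeta|^2=\tfrac12|w|^2+w\cdot(1-P)^{1/2}\zeta-\tfrac12\zeta^{\sf T}P\zeta .$$

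The mean of $X$ is $(|w|^2-d)/2$, which also proves (5). Its variance is at most $|w|^2+d/2$.

Let $\tau=8+\sqrt{12d}$, and choose $\sigma$ so that $|w|^2=d+\tau$. Then $X$ has mean $\tau/2$ and variance at most $\tau+3d/2\le\tau^2/8$. By Chebyshev's inequality, $\nu(0\le X\le\tau)\ge1/2$. The right-hand side of (S3) is thus at least $\frac12{\rm e}^{-B/2-\tau}$, and $d\le B$ completes the proof. ∎

To obtain (7), first choose $\mu$ with $B=2\ln(4M)$. At every $\sigma$, a generation gains $D/2$ with probability at most $1/4$. Next choose $\mu$ with $B/2+8+\sqrt{12B}=\ln(M/2)$. At a suitable $\sigma$, the probability is at least $1-1/{\rm e}$. By continuity, the best median gain is $D(\mu)/2$ for some intermediate $\mu$.

**Progress for any population size.**

**Lemma 1.** *On a quadratic loss with $H\succeq0$, suppose that $B(\mu)\le\ell$ and that $s\equiv\sigma\sqrt{\mu\ell}\le\sqrt{D(\mu)}/12$. With probability at least $1/30$, some offspring has gain at least $s\sqrt{D(\mu)}/4$.*

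*Proof.* The measure $\nu_0=\mathcal N(0,1-P)$ has density $\exp[B/2-z^{\sf T}Hz/(2\mu)]\le{\rm e}^{\ell/2}$ with respect to $\gamma$. Under $\nu_0$ write $z=(1-P)^{1/2}\zeta$. Decompose $\zeta=ue+\zeta_\perp$ along the unit vector $e=-(H+\mu)^{-1/2}g/\sqrt D$. Then

$$\Delta=\sigma\sqrt{\mu D}\,u-\tfrac12\sigma^2\mu\,|P^{1/2}\zeta|^2 .$$

The event $\sqrt\ell/2\le u\le\sqrt\ell$ has probability at least ${\rm e}^{-\ell/2}/(2\sqrt{2\pi})$. Independently, $|P^{1/2}\zeta_\perp|^2\le2\ell$ with probability at least $1/2$, because its mean is at most $d\le\ell$. When both events occur,

$$\Delta\ge\tfrac12s\sqrt D-\tfrac12(1+\sqrt2)^2s^2\ge\tfrac12s\sqrt D-3s^2\ge\tfrac14s\sqrt D .$$

Under $\gamma$ this has probability at least ${\rm e}^{-\ell}/(4\sqrt{2\pi})\ge1/(28M)$. One of $M$ offspring achieves it with probability at least $1-{\rm e}^{-1/28}>1/30$. ∎

**Counting lineages.**

**Lemma 2.** *Let $x_0$ be standard Gaussian and let the schedule be admissible. For any measurable set $E$ and any offspring index $i$,*

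$$\mathbb P\big[(x_t,z_{t,i},\sigma_t,v_t)\in E\big]\le{\rm e}^{2\ell t}\,\sup_{\sigma,v}\,\mathbb P\big[(\sqrt v\,z',z,\sigma,v)\in E\big].$$

*Here $z,z'$ are independent standard Gaussian vectors, and $(\sigma,v)$ ranges over the possible values of $(\sigma_t,v_t)$.*

*Proof.* For each generation $s<t$, record the ratio $\sigma_{s+1}/\sigma_s$ and the index $i_s\in\{0,\dots,M\}$ of the survivor. The index $0$ denotes the parent, and we set $z_{s,0}=0$. There are at most $[3(M+1)]^t\le{\rm e}^{2\ell t}$ records.

A fixed record $\omega$ determines numbers $\sigma_s^\omega$ and $v^\omega$. Define

$$x^\omega=x_0+\sum_{s<t}\sigma_s^\omega z_{s,i_s},$$

whether or not $\omega$ occurs. This vector has law $\mathcal N(0,v^\omega)$ and is independent of $z_{t,i}$. When $\omega$ does occur, $x_t=x^\omega$. The event in question is therefore contained in the union over $\omega$ of the events $(x^\omega,z_{t,i},\sigma_t^\omega,v^\omega)\in E$. ∎

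**The kernel of a Gaussian genome.** From here on, $C$ and $c$ denote positive constants that depend only on $L$ and $\varphi$ and may change from line to line. We use the Bernstein, Hanson–Wright and Gaussian concentration inequalities [22].

For $v\in[1,2]$, set $\Sigma^0_{ab}=K^1_{ab}=s_a\cdot s_b$. With $\xi\sim\mathcal N(0,v\Sigma^{k-1})$, define

$$\Sigma^k_{ab}=\langle\varphi(\xi_a)\varphi(\xi_b)\rangle,\qquad\Pi^k_{ab}=\langle\varphi'(\xi_a)\varphi'(\xi_b)\rangle,\qquad K^{k+1}_{ab}=\Sigma^k_{ab}+v\,\Pi^k_{ab}K^k_{ab}. \tag{S4}$$

Write $K_v=K^{L+1}$. The kernel of the main text is $K=K_{v=1}$.

The two integrands in (S4) have second derivatives of at most linear growth. By Gaussian interpolation, their averages are Lipschitz functions of the covariance of $(\xi_a,\xi_b)$ on bounded sets. In particular,

$$\|K_v-K\|\le Cn(v-1). \tag{S5}$$

We recall why these kernels are positive definite (compare Ref. [12]). If $\Sigma^1$ were singular, we would have $\sum_ac_a\varphi(w\cdot s_a)=0$ for all $w$, with $c_1\ne0$, say. For each $b\ge2$ choose $e_b$ with $e_b\cdot s_b=0$ and $e_b\cdot s_1=1$. Taking finite differences in $w$ along each $e_b$ shows that all differences of $\varphi$ of order $n-1$ vanish. Then $\varphi$ is a polynomial with bounded derivative, hence affine, which is excluded.

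For $k\ge2$, the vector $\xi$ has full support by induction, and $\sum_ac_a\varphi(\xi_a)\equiv0$ forces every $c_a$ to vanish. Finally, $K_v\succeq\Sigma^L\succ0$ by the Schur product theorem.

Call a genome *regular* if $|W^1s_a|\le6\sqrt m$ for all $a$, and $\|W^k\|\le6\sqrt m$ for $2\le k\le L$. For $v\le2$, a genome drawn from $\mathcal N(0,v)$ is regular except with probability $(n+L){\rm e}^{-m}$ [22].

The matrices $\Theta^k_{ab}=(\partial h^k_a/\partial x)(\partial h^k_b/\partial x)^{\sf T}$ obey $\Theta^1_{ab}=s_a\cdot s_b$ and

$$\Theta^{k+1}_{ab}=\psi^k_a\cdot\psi^k_b+\frac1mW^{k+1}\Gamma^k_{ab}(W^{k+1})^{\sf T},\qquad\Gamma^k_{ab}=\operatorname{diag}\varphi'(h^k_a)\;\Theta^k_{ab}\;\operatorname{diag}\varphi'(h^k_b). \tag{S6}$$

At the output, $\Theta^{L+1}_{ab}=(JJ^{\sf T})_{ab}$. By induction, if $W^1,\dots,W^k$ satisfy the regularity bounds, with $k\le L$, then $|\psi_a^k|$, $\|\Theta^k_{ab}\|$ and $\|\Gamma^k_{ab}\|$ are at most $C$.

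Concentration of the kernel is a standard phenomenon [11,12]. We prove the version we need, with a tail exponential in $m$.

**Lemma 3.** *Let $x\sim\mathcal N(0,v)$ with $v\in[1,2]$, and let $0<\eta\le1$. Except with probability $Cn^2m\,{\rm e}^{-cm\eta^2}$, the genome is regular and, for all $a,b$ and $k\le L$,*

$$|\psi^k_a\cdot\psi^k_b-\Sigma^k_{ab}|\le\eta,\qquad\left|\frac{\varphi'(h^k_a)\cdot\varphi'(h^k_b)}m-\Pi^k_{ab}\right|\le\eta,\qquad|(JJ^{\sf T}-K_v)_{ab}|\le\eta .$$

*Proof.* Condition on $W^1,\dots,W^{k-1}$ satisfying the regularity bounds. The pairs $(h^k_{a,j},h^k_{b,j})$, $j=1,\dots,m$, are independent centered Gaussians, with covariance $v$ times the Gram matrix of $\psi^{k-1}_a$ and $\psi^{k-1}_b$.

The two inner products in the lemma are thus averages of $m$ independent subexponential variables. By Bernstein's inequality, each is within $\eta$ of its conditional mean except with probability $2{\rm e}^{-cm\eta^2}$. The Lipschitz property of (S4) and induction on $k$ give the first two bounds, with $C\eta$ in place of $\eta$.

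Next condition on $W^1,\dots,W^k$ satisfying the regularity bounds, and let $w$ be a row of $W^{k+1}$. Since $\|\Gamma^k_{ab}\|\le C$, the Hanson–Wright inequality gives

$$|w^{\sf T}\Gamma^k_{ab}w-v\operatorname{tr}\Gamma^k_{ab}|\le m\eta$$

except with probability $2{\rm e}^{-cm\eta^2}$. Suppose that every diagonal entry of $\Theta^k_{ab}$ is within $C\eta$ of $K^k_{ab}$, as is true for $k=1$. Then

$$\frac1m\operatorname{tr}\Gamma^k_{ab}=\frac1m\sum_j\varphi'(h^k_{a,j})\varphi'(h^k_{b,j})(\Theta^k_{ab})_{jj}=\Pi^k_{ab}K^k_{ab}+O(\eta).$$

By (S4) and (S6), the statement about diagonal entries passes to $k+1$. Take a union bound over layers, rows and pairs $a,b$, and rescale $\eta$ by a constant. ∎

**The nonlinear part of a mutation.** Write $z=(Z^1,\dots,Z^{L+1})$, and let a dot denote the derivative at $x$ in the direction $z$. Call the pair $(x,z)$ *tame* if $x$ and $z$ are regular and $\|\dot h^k_a\|_4\le C_1m^{1/4}$ for all $a$ and $k\le L$. Here $C_1$ is a large constant depending on $L$ and $\varphi$. Tameness does not involve $W^{L+1}$ or $Z^{L+1}$. Let

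$$R=f(x+\sigma z)-f(x)-\sigma Jz .$$

**Lemma 4.** *Let $z$ be standard Gaussian.*

*(i) For fixed regular $x$, the pair $(x,z)$ is tame except with probability $Cn\,{\rm e}^{-\sqrt m}$.*

*(ii) If $x\sim\mathcal N(0,v)$ is independent of $z$, with $v\le2$ and $\sigma\le1$, then for every $u>0$*

$$\mathbb P\big[(x,z)\text{ is tame and }|R|>C\sigma^2\sqrt{nu}\big]\le2n\,{\rm e}^{-u}.$$

*Proof.* (i) The vector $\dot h^k_a$ is linear in $z$, with covariance $\Theta^k_{aa}\preceq C$. Hence $\|\dot h^k_a\|_4$ has mean at most $Cm^{1/4}$ and is $C$-Lipschitz in $z$. By Gaussian concentration it exceeds $C_1m^{1/4}$ with probability at most ${\rm e}^{-\sqrt m}$. Sum over $a$ and $k$, and add the probability that $z$ is not regular.

(ii) Fix an input and drop its index. Let a tilde denote evaluation at $x+\sigma z$, and define

$$R^k=\tilde h^k-h^k-\sigma\dot h^k,\qquad Q^k=\tilde\psi^k-\psi^k-\sigma\dot\psi^k .$$

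Then $R^1=0$, and (9) gives the exact identity

$$R^{k+1}=(W^{k+1}+\sigma Z^{k+1})\,Q^k+\sigma^2Z^{k+1}\dot\psi^k. \tag{S7}$$

Compare $\varphi(\tilde h^k)$ with $\varphi(h^k+\sigma\dot h^k)$, and apply Taylor's theorem to the latter. Since $\varphi'$ and $\varphi''$ are bounded,

$$\sqrt m\,|Q^k|\le C\left(|R^k|+\sigma^2\|\dot h^k\|_4^2\right). \tag{S8}$$

For a tame pair, $|\dot\psi^k|\le Cm^{-1/4}\|\dot h^k\|_4\le C$. Alternating (S7) and (S8) gives $|R^k|\le C\sigma^2\sqrt m$ and $|Q^k|\le C\sigma^2$ for all $k\le L$.

Now condition on the first $L$ layers of $x$ and $z$. These determine tameness, $Q^L$ and $\dot\psi^L$. By (S7), $R^{L+1}$ is a centered Gaussian, and on the tame event its variance is

$$v|Q^L|^2+|\sigma Q^L+\sigma^2\dot\psi^L|^2\le C\sigma^4 .$$

The Gaussian tail bound and a union bound over the $n$ inputs finish the proof. ∎

**Proof of Theorem 3.** We take $C_0\ge2$. Let $\theta>0$ be a small constant depending on $L$ and $\varphi$. If the constant in (10) is large enough, then (10) and (11) imply

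$$\sigma_0^2T\le\frac{\theta\lambda}n,\qquad\sigma_0\le\kappa\rho,\qquad\ell T\ge\frac{n^2}{\theta\lambda^2},\qquad T\ge\frac1\theta. \tag{S9}$$

In particular, $\sigma_t\le1$ and $1\le v_t\le1+\theta\lambda/n\le2$ for all $t\le T$.

*Step 1: the run is typical.* Each of the following statements holds with probability at least $0.998$.

(A) $|r_0|\le\rho$. Induction over layers gives $\langle f_a(x_0)^2\rangle\le C$, so this follows from Markov's inequality for large $C_0$.

(B) Every parent $x_t$ with $t<T$ is regular and satisfies $\|JJ^{\sf T}-K\|\le\lambda/2$. By (S5) and (S9), $\|K_{v_t}-K\|\le\lambda/4$. Apply Lemmas 2 and 3 with $\eta=\lambda/(4n)$, and put $q=m\lambda^2/n^2$. Since $n^2m\le q(\ell T)^2$ by (S9), the failure probability is at most $C(\ell T)^3q\,{\rm e}^{2\ell T-cq}$. This is small because (10) makes $q$ a large multiple of $\ell T$.

(C) Every pair $(x_t,z_{t,i})$ with $t<T$ and $x_t$ regular is tame. Each mutation is independent of its parent, so Lemma 4(i) bounds the failure probability by $CTMn\,{\rm e}^{-\sqrt m}$. This is small because $\ln(TMn)\le\ell+2\ln(\ell T)$, while (10) makes $\sqrt m$ a large multiple of $\ell+\sqrt{\ell T}$.

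(D) Every tame pair $(x_t,z_{t,i})$ with $t<T$ satisfies (12). Lemmas 2 and 4(ii), with $u=5\ell T$, bound the failure probability by $2nTM\,{\rm e}^{-3\ell T}$.

When (B), (C) and (D) hold and $\theta$ is small, every offspring satisfies

$$|R|\le C\sigma_t\sigma_0\sqrt{n\ell T}\le\frac{\sigma_t\sqrt{\lambda\ell}}{16}. \tag{S10}$$

*Step 2: one generation.* Call generation $t$ *eligible* if $\sigma_t\le\kappa|r_t|$ and $\|JJ^{\sf T}-K\|\le\lambda/2$ at $x_t$. Eligibility is determined before the offspring are drawn.

In an eligible generation, consider the quadratic $\epsilon\mapsto|r_t+J\epsilon|^2/2$, which has $H=J^{\sf T}J$ and $g=J^{\sf T}r_t$. Since $\lambda/2\preceq JJ^{\sf T}\preceq2K$ and $\mu\ge\lambda$,

$$B(\mu)=\ln\det(1+JJ^{\sf T}/\mu)\le\ell,\qquad D(\mu)=r_t^{\sf T}JJ^{\sf T}(JJ^{\sf T}+\mu)^{-1}r_t\ge\frac{\lambda|r_t|^2}{4\mu}.$$

The definition of $\kappa$ then gives $\sigma_t\sqrt{\mu\ell}\le\sqrt D/12$. By Lemma 1, with conditional probability at least $1/30$, some offspring lowers the quadratic by at least $\sigma_t\sqrt{\lambda\ell}\,|r_t|/8$. That offspring satisfies

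$$|r_t+\sigma_tJz_{t,i}|\le|r_t|-\frac{\sigma_t\sqrt{\lambda\ell}}8 .$$

Call an eligible generation a *success* if it has such an offspring. The GA selects the smallest true loss, so when (S10) holds a success implies

$$|r_{t+1}|\le|r_t|-\frac{\sigma_t\sqrt{\lambda\ell}}{16}. \tag{S11}$$

*Step 3: counting successes.* Let $\chi_t=1$ if generation $t$ is a success or is not eligible, and $\chi_t=0$ otherwise. Given the past, $\chi_t=1$ with probability at least $1/30$. By the Azuma–Hoeffding inequality and (S9), with probability at least $0.998$,

$$\sum_{t<T}\chi_t\ge T/60. \tag{S12}$$

Assume (A)–(D) and (S12), which hold together with probability at least $0.99$. Suppose that $|r_T|>\delta$. Since the loss never increases, $|r_t|>\delta$ for all $t\le T$. We bound the sum in (S12) from above.

- By (B), every ineligible generation is followed by a halving. A halving requires $\sigma_t>\kappa\delta$, and $\sigma_0\le\kappa\rho$. There are thus at most $j=1+\log_2(\rho/\delta)$ such generations.
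- By (S11), each success at scale $\sigma_0$ lowers $|r|$ by at least $125\rho/T$. There are at most $T/125$ of these.
- When a scale $\sigma<\sigma_0$ is first used, $|r|<2\sigma/\kappa$. By (S11), there are at most $32/(\kappa\sqrt{\lambda\ell})=768\mu/\lambda$ successes at that scale.

For a large enough constant in (10), we conclude that

$$\sum_{t<T}\chi_t\le\frac T{125}+j\left(1+\frac{768\mu}\lambda\right)\le\frac{2T}{125}<\frac T{60}.$$

This contradicts (S12). Hence $|r_T|\le\delta$. ∎

**Proof of Theorem 4.** In this proof constants may also depend on the inputs. The matrix $\Sigma^L$ is positive definite and continuous in $v$, so its eigenvalues lie between two positive constants for $v\in[1,2]$.

Let $x\sim\mathcal N(0,v)$, and apply Lemma 3 with a small fixed $\eta$. Except with probability $C'{\rm e}^{-c'm}$, the eigenvalues of the Gram matrix $(\psi^L_a\cdot\psi^L_b)$ also lie between two positive constants. Given such hidden layers, $f$ is a centered Gaussian whose covariance is $v$ times this matrix. Its density is therefore at most $C'{\rm e}^{-8c'|f|^2}$.

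On the ball $|f-y|\le\delta$ we have $|f|\ge|y|/2-1$, and so $|f|^2\ge|y|^2/8-1$. Integrating over the ball gives

$$\mathbb P(|f-y|\le\delta)\le C'\left(\delta^n{\rm e}^{-c'|y|^2}+{\rm e}^{-c'm}\right),$$

uniformly in $v\in[1,2]$. Lemma 2 now yields (14). ∎

**The trace norm of the Hessian.** The divergence mentioned in the Introduction occurs already for $n=1$, where $\nabla^2U=\nabla f\,\nabla f^{\sf T}+r\nabla^2f$. The block of $\nabla^2f$ that couples $W^{L+1}$ to $W^L$ has $m$ mutually orthogonal rows, of lengths $|\varphi'(h^L_j)|\,|\psi^{L-1}|/\sqrt m$. These lengths are its singular values.

Since $\varphi'$ is bounded, $|\varphi'|\ge c\,\varphi'^2$. Also $\Pi^L_{11}$ and $\Sigma^{L-1}_{11}$ are positive. On the event of Lemma 3, with $\eta$ a small constant, the singular values therefore sum to at least $c\sqrt m$, and $|\nabla f|^2\le C$.

The trace norm of a matrix is at least that of any of its blocks. The trace norm of $\nabla^2U$ is thus at least $c|r|\sqrt m-C$ at a typical Gaussian genome, including the initial one.
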